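# Lorenz links are T-links: a proof by one repeated move

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birman and Kofman proved that Lorenz links and T-links coincide, with an explicit correspondence of parameters. We prove the full theorem by a one-line induction. Each step slides a braid under one strand and removes one curl. Only the braid relations and the first Reidemeister move are used.

## 1. The theorem

Braids are read from top to bottom, and words from left to right. As in [BK], in the generator $\sigma_j$ the strand moving from position $j$ to position $j+1$ passes over. We write $\alpha\sim\beta$ if the closures of $\alpha$ and $\beta$ are isotopic oriented links. Put
$$\delta_d=\sigma_1\sigma_2\cdots\sigma_{d-1},\qquad \delta_1=1.$$

Let $1\le d_1\le\dots\le d_p=q$ be integers. The **Lorenz braid** with vector $\langle d_1,\dots,d_p\rangle$ has $p+q$ strands, arranged in two layers.

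- The $p$ *front* strands join top position $i$ to bottom position $i+d_i$, for $1\le i\le p$.
- The $q$ *back* strands join the remaining top and bottom positions in order.

Strands in the same layer do not cross, and front strands pass over back strands. These conditions determine the braid. A **Lorenz link** is the closure of a Lorenz braid.

This is the class of links on the Lorenz template considered in [BK, §§1–2]. As there, parallel copies of orbits are allowed, and the trivial loops parallel to the template's two boundary orbits are excluded. Such loops only add split unknots.

A **T-link** is the closure of a braid
$$\delta_{r_1}^{s_1}\cdots\delta_{r_k}^{s_k}\in B_{r_k},\qquad 2\le r_1\le\dots\le r_k,\quad s_j\ge1.$$

> **Theorem** (Birman–Kofman [BK, Theorem 1]). The Lorenz braid $L\in B_{p+q}$ with vector $\langle d_1,\dots,d_p\rangle$ satisfies
> $$L\ \sim\ \delta_{d_1}\delta_{d_2}\cdots\delta_{d_p}\in B_q .$$
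> In particular, the vector $\langle r_1^{s_1},\dots,r_k^{s_k}\rangle$, in which $r_j$ is repeated $s_j$ times, gives the T-braid $\delta_{r_1}^{s_1}\cdots\delta_{r_k}^{s_k}$. Every Lorenz link is a T-link, and every T-link is a Lorenz link.

## 2. Previous work and what is new

Birman and Williams [BW] introduced Lorenz braids. They reduced the number of strands by cutting the template open and uncoiling its bands. The proof in [BK] builds on that construction in three stages.

1. The template is cut into four bands, called LL, LR, RL and RR. Two are uncoiled by isotopies given in pictures. This creates a full twist on $t$ strands, where $t$ is the trip number.
2. The resulting braid is read from the pictures as a product $XYZ$, with $Y$ the full twist.
3. An induction using index shifts absorbs $Y$ into $Z$ and produces the T-braid.

This is the simplest complete proof I know of. The theorem has since been widely used, for example in [dPP]. I also recall an extension to generalised T-links by de Paiva, Hui and Rodríguez-Migueles. I had no access to the literature beyond [BK], so my account of other work is from memory.

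**What is new** is the proof. It interpolates between the two braids by the products
$$(\text{Lorenz braid of }d_{i+1},\dots,d_p)\cdot(\text{T-braid of }d_1,\dots,d_i),$$
and shows that consecutive products differ by one destabilization. All front strands are treated alike. The cutting of the template, the four strand types and the trip number are not needed. No full twist is created, so the computation that absorbs it also disappears.

The two elementary tools below are standard, and both occur in [BK]. The idea of trading a loop for a factor $\delta_d$ comes from the treatment of the LL band in [BW] and [BK]. No result of either paper is assumed.

## 3. The proof

For $W\in B_n$, let $W^+\in B_{n+1}$ be $W$ with a straight strand added on the left. Thus $W\mapsto W^+$ is the homomorphism $\sigma_j\mapsto\sigma_{j+1}$, and $\delta_{d+1}=\sigma_1\delta_d^+$.

**Slide.** *If $W$ is a word in $\sigma_1,\dots,\sigma_{d-1}$, then $\delta_{d+1}W=W^+\delta_{d+1}$.*

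Indeed, for $j<d$ we have $(\sigma_1\cdots\sigma_d)\sigma_j=\sigma_{j+1}(\sigma_1\cdots\sigma_d)$. To see this, commute distant generators and apply $\sigma_j\sigma_{j+1}\sigma_j=\sigma_{j+1}\sigma_j\sigma_{j+1}$ once.

**Uncurl** (Markov destabilization). *If $U,V\in B_n$, then $U^+\sigma_1V^+\in B_{n+1}$ and $UV\in B_n$ have isotopic closures.*

Indeed, draw the closing arcs around the left side. The displayed $\sigma_1$ is the only crossing involving position 1. So the innermost closing arc forms an empty curl at that crossing, and a first Reidemeister move removes it.

**Proof of the Theorem.** Draw $L$ by moving the front strands to their final positions one at a time, in the order $p,p-1,\dots,1$. Strand $i$ then crosses only back strands, because the front strands $j>i$ already lie at positions $j+d_j>i+d_i$. Hence
$$L=(\sigma_p\cdots\sigma_{p+d_p-1})\cdots(\sigma_2\cdots\sigma_{d_2+1})(\sigma_1\cdots\sigma_{d_1}).$$
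Equivalently, $L=L_0$, where the braids $L_i\in B_{q+p-i}$ are defined by
$$L_p=1,\qquad L_{i-1}=L_i^+\,\delta_{d_i+1}.$$

Put $T_0=1$ and $T_i=\delta_{d_1}\cdots\delta_{d_i}$, and read the word $L_iT_i$ in $B_{q+p-i}$. Since the vector is nondecreasing, $T_{i-1}$ is a word in $\sigma_1,\dots,\sigma_{d_i-1}$. So for $1\le i\le p$ we can slide and then uncurl:
$$\boxed{\,L_{i-1}T_{i-1}=L_i^+\,\delta_{d_i+1}\,T_{i-1}=(L_iT_{i-1})^+\,\sigma_1\,\delta_{d_i}^+\ \sim\ L_iT_{i-1}\,\delta_{d_i}=L_iT_i.\,}$$
Therefore $L=L_0T_0\sim L_pT_p=\delta_{d_1}\cdots\delta_{d_p}\in B_q$.

If $q\ge2$, omitting the factors $\delta_1=1$ and grouping equal factors gives a T-braid. If $q=1$, the closure is the unknot, which is the T-link given by $\delta_2\in B_2$. So every Lorenz link is a T-link.

Conversely, any T-braid $\delta_{r_1}^{s_1}\cdots\delta_{r_k}^{s_k}$ is obtained in this way from the Lorenz braid with vector $\langle r_1^{s_1},\dots,r_k^{s_k}\rangle$. So every T-link is a Lorenz link. ∎

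## 4. An example and three remarks

Take the vector $\langle2,3,3\rangle$ and write $j$ for $\sigma_j$. Each equality below is a slide. Each $\sim$ deletes the unique letter 1 and lowers all other letters by one.
$$
\begin{aligned}
L=(345)(234)(\mathbf 12)&\sim(234)(123)\cdot(1)&&\text{in }B_5\\
=(234)(2)(\mathbf 123)&\sim(123)\cdot(1)(12)&&\text{in }B_4\\
=(2)(23)(\mathbf 123)&\sim(1)(12)(12)=\delta_2\delta_3^2&&\text{in }B_3.
\end{aligned}
$$

The proof also gives the following.

1. **No normalization is needed.** The standing assumptions $d_1\ge2$ and $d_{p-1}=d_p$ of [BK, §2] were not used. In particular, T-braids with $s_k=1$ are covered directly.

2. **The result holds for tangles.** We never conjugate, and we never touch the closing arcs of the last $q$ positions. So closing only the first $p$ positions of $L$, around the left, gives a tangle isotopic relative to its endpoints to the braid $\delta_{d_1}\cdots\delta_{d_p}$.

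3. **The isotopy is explicit and preserves positivity.** It consists of planar isotopies, third Reidemeister moves and exactly $p$ first Reidemeister moves. No sequence of Reidemeister moves between the two diagrams has fewer first moves, since their writhes differ by $\sum d_i-\sum(d_i-1)=p$.

## References

These are cited for definitions, credit and context only.

[BK] J. Birman and I. Kofman, *A new twist on Lorenz links*, Journal of Topology 2 (2009), 227–248.

[BW] J. Birman and R. F. Williams, *Knotted periodic orbits in dynamical systems I: Lorenz's equations*, Topology 22 (1983), 47–82.

[dPP] T. de Paiva and J. Purcell, *Satellites and Lorenz knots*, International Mathematics Research Notices (2023).
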